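# Counting darts: an elementary proof of the genus bounds for harmonic group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corry proved that the largest order of a group acting harmonically on a graph of genus $g\ge2$ is $4(g-1)$ or $6(g-1)$, and that each value occurs infinitely often. We give a short, self-contained proof. The main point is that the order of the group divides the number of oriented edges of the core of the graph, and this number is at most $6(g-1)$. The only group theory needed is the orbit–stabilizer formula and the sign of a permutation.

## 1. Introduction

A *graph* is a finite connected multigraph, without loops unless stated otherwise. Its *genus* is $g=|E|-|V|+1$. Automorphisms act on both vertices and edges. A *dart* is an oriented edge, so each edge gives two darts.

Let $\Delta\le\operatorname{Aut}(G)$. Call an edge *horizontal* if its ends lie in different $\Delta$-orbits. The vertices of $G/\Delta$ are the orbits of vertices, and its edges are the orbits of horizontal edges. The map $G\to G/\Delta$ contracts all other edges. This map is

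- *harmonic* [1] if, for each vertex $x$, all edges of $G/\Delta$ at $\Delta x$ have the same number of preimages at $x$;
- *non-degenerate* if every vertex lies on a horizontal edge.

Following Corry [3], a group $\Gamma\le\operatorname{Aut}(G)$ *acts harmonically* if $G\to G/\Delta$ is harmonic and non-degenerate for every subgroup $\Delta\le\Gamma$. Let $M(g)$ be the largest order of a group acting harmonically on a graph of genus $g$.

**Theorem** (Corry [3, Theorem 1.1]). *For every $g\ge2$, either $M(g)=4(g-1)$ or $M(g)=6(g-1)$. Each case occurs for infinitely many $g$.*

### Previous proofs

Corry's proof classifies small branch loci using the Riemann–Hurwitz formula of Baker and Norine. To show that $4(g-1)$ occurs infinitely often, it classifies the actions in genus 0 and 1, adapts Accola's analysis of cyclic covers, and applies Dirichlet's theorem to primes $p\equiv11\pmod{12}$. Building on this classification of branch loci, Corry [4] later showed that the groups attaining $6(g-1)$ are the finite groups generated by an element of order 2 and an element of order 3. He also related them to cubic symmetric graphs.

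The simplest earlier proof that I know is due to Zimmermann [7, Theorem 6(i), using the proof of Theorem 4]. He treats the equivalent problem for actions with trivial edge stabilizers and no inversions. His proof has three parts.

1. It passes to the quotient graph of groups and uses the list of graphs of groups whose Euler characteristic is negative and closest to zero. Checking this list is left to the reader.
2. It uses Bass–Serre theory to present an extremal group as a quotient of $\mathbb Z_2*\mathbb Z_3$, and to construct examples.
3. For primes $p\equiv2\pmod3$ with $p>6$, it splits a group of order $6p$ over its normal Sylow $p$-subgroup by Schur–Zassenhaus. The action on that subgroup then rules out generation by elements of orders 2 and 3.

### What is new

The contribution is the proof, which differs from the earlier ones in its two main steps.

- **The upper bound and the gap** come from one divisibility (Proposition 2). This replaces both the Riemann–Hurwitz formula and graphs of groups, and leaves no list of quotients to check. It also shows directly that an extremal group acts simply transitively on the darts of a cubic graph.
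- **The sharpness of the lower bound** comes from counting fixed vertices on that cubic graph (Proposition 3). The argument uses no generating set, no Sylow theorem and no splitting theorem.

The remaining ingredients are known, and all are proved below. Lemma 1 is the part of [3, Proposition 2.5] that we need. The bound of $3(g-1)$ edges for graphs of minimum degree at least 3 is folklore, and the coset graph of Lemma 4 is standard (see [6]). The groups of order $4(g-1)$ are Corry's. The use of primes $p\equiv2\pmod3$ follows Zimmermann, and simple symmetric graphs of order $2p$ were classified by Cheng and Oxley [2]. The sign argument is the classical one for groups of twice odd order.

## 2. Harmonic actions are free on darts

**Lemma 1.** *Let $G$ be a graph with at least one edge, and let $\Gamma\le\operatorname{Aut}(G)$.*

*(a) If $\Gamma$ acts harmonically, then it acts freely on darts.*

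*(b) If $\Gamma$ acts freely on darts and no edge has both ends in one $\Gamma$-orbit, then $\Gamma$ acts harmonically.*

*Proof.* Let $\Delta\le\Gamma$, and let $e$ be a horizontal edge at $x$. For $\delta\in\Delta$, the only end of $\delta e$ in $\Delta x$ is $\delta x$. So $\delta e$ is incident to $x$ exactly when $\delta$ lies in the stabilizer $\Delta_x$. Hence $G\to G/\Delta$ is harmonic if and only if

$(*)$ for each vertex $x$, all $\Delta_x$-orbits of horizontal edges at $x$ have the same size.

(a) Suppose $\gamma\in\Gamma$ fixes a dart leaving $x$, and take $\Delta=\langle\gamma\rangle$. Then $\Delta x=\{x\}$, so all edges at $x$ are horizontal. One of them is fixed, so by $(*)$ all are fixed. Thus $\gamma$ fixes every dart leaving $x$, and also its reverse. The same argument now applies at each neighbour of $x$. By connectedness, $\gamma=1$.

(b) For every $\Delta\le\Gamma$ all edges are horizontal, which gives non-degeneracy. All the orbits in $(*)$ have size $|\Delta_x|$. ∎

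## 3. The upper bound and the gap

Let $G$ have genus $g\ge2$, and let $\Gamma$ act freely on its darts. Delete all vertices of degree 1, together with their edges, and repeat until none remain. What is left is a $\Gamma$-invariant connected subgraph of genus $g$, so it is not a cycle. Now erase its vertices of degree 2, merging the two edges at each.

We call the result $X$ the *core* of $G$. It is connected, has genus $g$, and has minimum degree at least 3. It may have loops; a loop gives two darts and contributes 2 to the degree.

The group $\Gamma$ acts on $X$, and it acts freely on the darts of $X$. Indeed, a dart of $X$ is an oriented path in $G$, possibly closed, and an element that fixes this oriented path fixes its first dart.

**Proposition 2.** *Let $\Gamma$ act freely on the darts of a graph of genus $n+1\ge2$. If $|\Gamma|>4n$, then $|\Gamma|=6n$, the core $X$ is cubic with $2n$ vertices, and $\Gamma$ is transitive on the darts of $X$.*

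*Proof.* Let $X$ have $v$ vertices and $D$ darts. At least three darts leave each vertex, so
$$n=\frac D2-v\ \ge\ \frac D2-\frac D3=\frac D6 .$$
Every orbit of darts has size $|\Gamma|$, and $D\le6n<2|\Gamma|$. So there is exactly one orbit, and $D=|\Gamma|$.

In particular, all vertices have the same degree $d\ge3$, and
$$n=|\Gamma|\left(\frac12-\frac1d\right).$$
If $d\ge4$, this gives $|\Gamma|\le4n$. Hence $d=3$, $|\Gamma|=6n$ and $v=2n$. ∎

## 4. Genera where the upper bound is not attained

**Proposition 3.** *Let $p\equiv5\pmod6$ be prime. If $\Gamma$ acts freely on the darts of a graph of genus $p+1$, then $|\Gamma|\le4p$.*

*Proof.* Suppose not. By Proposition 2, $\Gamma$ has order $6p$ and acts simply transitively on the darts of a connected cubic graph $X$ with $2p$ vertices.

The vertex stabilizers have order 3 and are conjugate, so each fixes the same number $f$ of vertices. Their fixed sets partition the vertices, because $\Gamma_x$ fixes $y$ exactly when $\Gamma_x=\Gamma_y$. Thus $f$ divides $2p$. The vertices moved by $\Gamma_x$ fall into orbits of size 3, so $f\equiv2p\equiv1\pmod3$. Therefore $f=2p$ or $f=1$.

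Suppose $f=2p$. Then $\Gamma_x$ permutes the three darts leaving $x$ transitively and fixes their endpoints, so all three end at the same vertex. Every vertex therefore has only one neighbour. Since $X$ is connected, it has at most two vertices, a contradiction.

Suppose $f=1$. Then the $2p$ stabilizers are distinct, so $\Gamma$ has at least $4p$ elements of order 3. Each of these is an even permutation of the darts. Now take the element carrying some dart to its reverse. Its square fixes that dart, so it is an involution. It fixes none of the $6p$ darts, so it is a product of $3p$ transpositions and is odd. Hence only half of the elements of $\Gamma$, namely $3p$, are even. This is again a contradiction. ∎

## 5. Examples, and proof of the theorem

**Lemma 4.** *If a finite group $\Gamma$ is generated by subgroups $A$ and $B$, then it acts harmonically on a graph whose genus $g$ satisfies*
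$$g-1=|\Gamma|\left(1-\frac1{|A|}-\frac1{|B|}\right).$$

*Proof.* Take the vertex set $\Gamma/A\sqcup\Gamma/B$. For each $\gamma\in\Gamma$, join $\gamma A$ to $\gamma B$ by an edge $e_\gamma$. The edges $e_\gamma$ and $e_{\gamma c}$ meet whenever $c\in A\cup B$, so the graph is connected. Counting edges and vertices gives the genus. Left multiplication is free on edges and preserves each of the two vertex classes, so Lemma 1(b) applies. ∎

**Proof of the Theorem.**

*Only the two values occur.* Let $n=g-1\ge1$. The dihedral group $D_n$ of order $2n$ is generated by two involutions $s,t$, which coincide if $n=1$. Let $z$ have order 2, and apply Lemma 4 to
$$\Gamma=D_n\times\langle z\rangle,\qquad A=\langle s,z\rangle,\qquad B=\langle t\rangle .$$
This gives a harmonic action of order $4n$ in genus $1+4n\left(1-\frac14-\frac12\right)=g$. So $M(g)\ge4n$. By Lemma 1(a) and Proposition 2, any larger harmonic action has order exactly $6n$.

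*The value $6(g-1)$ occurs infinitely often.* For a prime $q$, consider the permutations
$$a(x)=1-\frac1x,\qquad b(x)=-\frac1x$$
of $\mathbb F_q\cup\{\infty\}$, given by the usual generators of the modular group. They have orders 3 and 2. By Lemma 4 with $A=\langle a\rangle$ and $B=\langle b\rangle$, the group $\Gamma=\langle a,b\rangle$ acts harmonically in a genus $g$ with $|\Gamma|=6(g-1)$. Since $ab(x)=x+1$, we have $|\Gamma|\ge q$. So these genera are unbounded.

*The value $4(g-1)$ occurs infinitely often.* By Lemma 1(a) and Proposition 3, $M(p+1)=4p$ for every prime $p\equiv5\pmod6$. There are infinitely many such primes, by Euclid's argument. For $N\ge3$ we have $N!-1\equiv5\pmod 6$, so $N!-1$ has a prime factor $p\equiv5\pmod6$, and $p>N$. ∎

## 6. Remarks

The proof above is complete. These remarks show that it also recovers the variants and explicit families in the earlier papers.

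**Other definitions.** Propositions 2 and 3 assume only freeness on darts, and Lemma 1(a) does not use non-degeneracy. Our examples have no vertices of degree 1, and the groups act freely on their edges. So the same proof covers the definition in [4], which drops non-degeneracy, and the formulation in [7, Theorem 6(i)].

**Explicit genera.** Proposition 3 includes the primes used by Corry and by Zimmermann for the lower value. Their explicit families for the upper value follow from Lemma 4, applied to the rotation groups of the hexagonal torus maps [5, Chapter 8].

Let $\omega=e^{2\pi i/3}$, let $U=\langle-\omega\rangle$ be the group of sixth roots of unity, and let $R$ be a finite quotient ring of $\mathbb Z[\omega]$. Form $R\rtimes U$, with product $(r,u)(r',u')=(r+ur',uu')$. The elements $a=(1,\omega)$ and $b=(1,-1)$ have orders 3 and 2, and $ba=(0,-\omega)$ generates $U$. So $\langle a,b\rangle$ contains $U$, the element $b\cdot(0,-1)=(1,1)$, and its conjugate $(\omega,1)$. It is therefore the whole group, and
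$$M(|R|+1)=6|R|.$$
Taking $R=\mathbb Z[\omega]/(m)$ gives Corry's genera $m^2+1$. Taking $R=\mathbb F_p$ with $p\equiv1\pmod6$ gives Zimmermann's genera $p+1$.
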